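# Hyperuniformity from center-of-mass conservation, without linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driven systems whose elementary moves conserve the center of mass are expected to have a structure factor $S(k)\propto k^2$ in their active phase. The analytic support for this law has come from linearized hydrodynamics, approximate closures, and models with linear update rules. We prove it for nonlinear dynamics. For one-dimensional random organization with overlap-dependent kicks, $ck^2\le S(k)\le Kk^2$ at small $k$ for every density in the active phase, uniformly in system size and with $K$ explicit. For a class of nonlinear lattice Langevin equations we obtain corresponding bounds in every dimension. We also show that nonlinearity can restore the exponent 2 when the linear theory predicts a larger one.

---

Particles that move only when they overlap come to rest at low density and stay in motion at high density [1]. The active state can be hyperuniform, meaning that $S(k)\to0$ as $k\to0$. In the strongest case, the variance of the particle number in a window of side $\ell$ grows only like its surface, $\ell^{d-1}$ [2].

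Hexner and Levine [3] found this behavior throughout the active phase when the kicks conserve the center of mass (COM). They measured $S(k)\propto k^2$ in simulations, and explained it by linearizing a one-dimensional Langevin equation at high density. They also noted that a relaxation rate $|k|^\alpha$ and a noise amplitude $|k|^\beta$ give $S\propto|k|^{2\beta-\alpha}$ in a linear equation.

Linearized hydrodynamics has since been developed for many such systems [4–6], and an approximate closure for a sandpile [7]. COM conservation alone is not sufficient for hyperuniformity [8], so a proof has to use more of the dynamics. The closest exact results are those of Hazra, Mukherjee and Pradhan [9], extended in [10], for mass transport with linear update rules. Their correlation equations close because the activity threshold is removed, and the phase transition is lost with it. They identify the overlap condition as the obstacle to analyzing random organization, even in one dimension.

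In this Letter we keep the overlap condition and prove the $k^2$ law, from above and below, at every active density. We use no closure and no small parameter. We then treat nonlinear Langevin equations in any dimension. The two models are as follows.

**I) Random organization (1d).** $N$ particles of unit diameter lie on a ring of length $L\ge4$, at density $\rho=N/L$. Every pair at distance $r<1$ is kicked at rate 1: each member moves away from the other by $\xi h(r)$, with $\xi$ uniform on $[0,1]$. Particles may cross and may overlap any number of others. The kick range $h$ is $C^1$ on $[0,1]$, vanishes for $r\ge1$, and satisfies
$$0<a(r):=-h'(r)<1\qquad(0\le r\le1).$$
The basic example is $h=\theta(1-r)$ with $0<\theta<1$. We list positions in increasing order, with $X_{j+N}=X_j+L$, and put $y_j=X_j-j/\rho$. The sum $\sum_{j=1}^Ny_j$ is conserved, and we choose the origin so that it vanishes. For $k\in(2\pi/L)\mathbb Z$, let $S(k)=N^{-1}E|\sum_je^{ikX_j}|^2$.

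**II) Nonlinear Langevin equation (any $d$).** On a periodic lattice of $V=L^d$ sites, starting from $n\equiv\rho>0$,
$$\partial_tn=\Delta f(n)+\sum_\nu B_\nu\big[\sigma(n)\,\eta^\nu\big].\tag{1}$$
Here $f$ and $\sigma$ are Lipschitz, the $\eta^\nu$ are independent white noises in the Itô sense, and the $B_\nu$ are real convolution operators. Let $q(k)=\sum_{i}(2-2\cos k_i)\simeq k^2$ be the symbol of $-\Delta$, and let $b^2=\sum_\nu|\hat B_\nu|^2$. COM conservation is expressed by $b\le q$. Examples are the single operator $B=\Delta$, and the second differences along the $d$ axes, as in the Manna model of [3]. For $k\ne0$, let $S(k)=E|n_k|^2/(\rho V)$.

Our main result concerns model I. Define
$$K=\max_{0\le r\le1}\frac{12\,h^2}{\pi^2a\,(3-2a)}.$$
In the basic example, $K=12\theta/[\pi^2(3-2\theta)]<1.22$.

**Theorem 1.** *For $\rho\le1$ the overlaps relax away: their mean square is integrable in time. For every $\rho>1$ the system converges to a unique steady state with the given COM. In that state:*

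*(i) Every $C^1$ function of the ordered positions satisfies*
$$\operatorname{Var}F\le K\,E|\nabla F|^2.\tag{2}$$

*(ii) There are $c,k_0>0$, depending only on $\rho$ and $h$, such that*
$$c\,k^2\le S(k)\le K\,k^2\qquad(0<|k|\le k_0).\tag{3}$$
*The upper bound holds for all $0<|k|<2\pi\rho$.*

*(iii) $Ey_j^2\le K$, and the number $N_I$ of particles in any interval $I$ satisfies*
$$E\big(N_I-\rho|I|\big)^2\le(1+2\rho\sqrt K)^2.$$

The active phase is therefore maximally hyperuniform all the way down to the transition. Part (iii) also gives $E\cos(2\pi\rho y_j)\ge1-2\pi^2\rho^2K$. When this is positive, as it is for small $\theta$, there is a Bragg peak $S(2\pi\rho)\ge N(1-2\pi^2\rho^2K)^2$. This is long-range order in one dimension. Such order was previously found in two-dimensional simulations [11] and calculated for a harmonic chain [12].

For model II, put $\mu(n)=2f'(n)-2d\,\sigma'(n)^2$. Below, "smooth" includes boundedness of all derivatives of order at least one.

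**Theorem 2.** *(a) Suppose either that $B=\Delta$ and $\sigma^2\le K'\mu$ almost everywhere, or that the $B_\nu$ are arbitrary and $\sup\sigma^2\le K'\inf\mu$, where $K'>0$. Then at all times*
$$\rho S(k)\le K'q(k),$$
*and the mass in a cube of side $\ell<L$ has variance at most $2dK'\ell^{d-1}$.*

*(b) Suppose $f,\sigma$ are smooth, $\sigma$ is bounded, $\inf\sigma>0$, $\inf\mu>0$, and $b\ge c_0q$ for some $c_0>0$. Then the unique steady state also satisfies $S(k)\ge c\,q(k)$.*

*(c) Suppose $\sigma>0$ is constant and $B=\Delta^m/(4d)^{m-1}$ with $m\ge2$. Suppose $f$ is smooth, $\inf f'>0$, and $f''$ never vanishes. Then the steady state still satisfies $S(k)\ge c\,q(k)$ for $0<|k|\le k_0$.*

*The constants $c,k_0>0$ do not depend on $L$.*

Part (a) allows a threshold. For example, $B=\Delta$, $f=(n-1)_+$ and $\sigma=\gamma\min\{(n-1)_+,1\}$ qualify whenever $d\gamma^2<1$.

In part (c) the linear formula of [3] predicts $S\propto k^{4m-2}$. The true exponent is 2, however weak the nonlinearity. Maire and Chaix [6] argued that hyperuniformity is fragile when the mean motion conserves less than the noise, and (c) proves a statement of this kind. Larger exponents do survive when drift and noise are changed together. The bounds on $S$ in (a) and (b) hold, with the same proofs, if $-\Delta$ is replaced throughout by $(-\Delta)^m$ and $2d$ by its diagonal entry.

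The upper bounds make quantitative the competition between noise and diffusion proposed in [3]. Each move creates some variance, and it also contracts the differences between nearby configurations. We compare these two effects move by move, so we never need to know the steady state. The comparison follows the Bakry–Émery method [13], and for Eq. (1) it uses the $H^{-1}$ geometry of nonlinear diffusion [14]. For model I we represent derivatives by a random walk, as is done in equilibrium following Helffer and Sjöstrand [15].

The lower bound in (3) rests on a different fact: speeding up all the clocks only rescales time. This fixes the response at $k=0$ exactly, as in kinetic uncertainty relations [16]. The work lies in showing that the response at small $k$ stays close to it for times of order $k^{-2}$.

In conclusion, the $k^2$ law holds for a nonlinear particle system with an absorbing transition, and for a class of nonlinear Langevin equations in all dimensions. Some cases remain open. Model I differs from the rule simulated in [3]: it is one-dimensional, its updates are sequential, and its kick range vanishes at contact. Since $K$ does not depend on $\rho$, it has no Manna-type critical regime. Our proofs do not cover off-lattice fluids in $d\ge2$, integer occupation numbers, or a square-root noise at threshold.

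### Appendix A: The steady state of model I

We write $\lesssim$ for an inequality up to a constant independent of $L$, $k$ and the time horizon $T$. Put $a_-=\min a$ and $a_+=\max a$, so that $a_-(1-r)\le h\le a_+(1-r)$ on $[0,1]$.

Give each pair of ranks $(i,j)$, with $1\le i\le N$ and $i<j<i+N$, a rate-one Poisson clock with marks $\xi$. When it rings, apply the kick with $r=X_j-X_i$ and reorder. The kick sends $r$ to $r+2\xi h(r)$ and fixes the orthogonal directions in $\mathbb R^N$. This map of $r$ is 1-Lipschitz. It strictly contracts two distinct values if one is below 1 and $\xi>0$. Reordering is continuous and piecewise isometric, so it is also 1-Lipschitz. Thus two copies driven by the same clocks never move apart.

If $\rho\le1$, the configuration $y=0$ is absorbing and all its distances $r^*$ are at least 1. A kick lowers $\sum y_j^2$ by at least
$$2\xi h\,(r^*-r-\xi h)\ge2\xi a_-(1-a_+)(1-r)^2.$$
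Summing over kicks proves the first claim of Theorem 1.

Now let $\rho>1$. From any configuration, repeatedly kick the closest pair with $\xi=1/4$. That pair has $r\le1/\rho$ and still overlaps afterwards, so the union of the open rods only grows. If it never covered the ring, some point would stay uncovered forever. Cutting the ring there, the sum of squared positions would be bounded. But each kick raises that sum by $2\xi h(r+\xi h)$, which is bounded below. Hence after finitely many kicks all consecutive gaps are below 1.

Apply the same kicks to a second configuration $X'\ne X$ with the same COM. If the two still differ, some consecutive gap differs, and one more kick strictly reduces their distance. By continuity in the marks, a strict reduction within unit time has positive probability. The expected reduction is thus continuous and positive for $X\ne X'$. The state space is compact, so $E|X_t-X'_t|\to0$ uniformly in the initial conditions. This gives convergence to a unique steady state $\pi$.

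Call a configuration *generic* if no two particles are at distance exactly 0 or 1. Almost surely, a kick leaves neither of its particles in such a tie, so the number of ties never increases. It reaches zero with positive probability, because every particle can be kicked once all gaps are below 1. Hence $\pi$ is concentrated on generic configurations.

Finally, the map $X_j\mapsto X_{j+1}-1/\rho$ preserves the COM and the dynamics, so it preserves $\pi$. All $y_j$ therefore have the same law, with mean zero. Also $E\sum_je^{ikX_j}=0$ unless $k\in2\pi\rho\,\mathbb Z$.

### Appendix B: Tracer derivation of the upper bound

The Jacobian of a kick, on the two coordinates involved, is
$$\begin{pmatrix}1-p&p\\p&1-p\end{pmatrix},\qquad p=\xi a(r).$$
Introduce a tracer that rides on a particle. When its carrier is kicked, it moves to the partner with probability $p$. Let $J_t$ be the carrier and $Y_t$ the unwrapped position of the tracer. Indices now follow the particles through reordering.

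For generic $X$, the map $X\mapsto X_t$ is almost surely differentiable at $X$, and it is 1-Lipschitz everywhere. The chain rule therefore gives
$$\partial_iE_XF(X_t)=E\big[\partial_{J_t}F(X_t)\,\big|\,X,\,J_0=i\big].\tag{B1}$$

Take $X_0\sim\pi$ and $J_0$ independent and uniform. The matrices are doubly stochastic, so $J_s$ is uniform given the whole particle history. Let $e=(i,j)$ denote an overlapping pair with $i$ on the left, and let $X^{e,\xi}$ be the configuration after its kick. For a fixed horizon $T$ define
$$[g]=\frac1{2T}\int_0^Tds\;E\sum_{e\ni J_s}\int_0^1g\,d\xi .$$
If $g$ does not involve the tracer, this equals $(NT)^{-1}\int_0^T ds\,E\sum_e\int_0^1 g\,d\xi$.

**Lemma.** *Let $M_s=u_{J_s}(X_s,s)$ be a square-integrable martingale. Put $w=(u_j-u_i)(X^{e,\xi},s)$ and $\kappa=\int_0^14p(1-p)\,d\xi=\frac23a(3-2a)$. Then*
$$T\,[\kappa|w|^2]\le2\,E|M_T-M_0|^2.\tag{B2}$$

*Proof.* Use primes for values after the kick, and let $w_0=u_j-u_i$ before it. Summed over the two possible carriers, the mean squared jump of $M$ is
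$$(1-p)\big(|u_i'-u_i|^2+|u_j'-u_j|^2\big)+p\big(|u_j'-u_i|^2+|u_i'-u_j|^2\big).$$
This is at least $\frac12\{(1-p)|w-w_0|^2+p|w+w_0|^2\}$. Integrate over $\xi$ and minimize over $w_0$, which does not depend on $\xi$. The result is at least
$$\frac12\int|w|^2d\xi-\frac12\Big|\int(1-2p)\,w\,d\xi\Big|^2\ge\frac\kappa2\int|w|^2d\xi,$$
by Cauchy–Schwarz. Each particle is the carrier with probability $1/N$, and $E|M_T-M_0|^2$ is the expected sum of squared jumps. ∎

Let $G_s(X)=E[F(X_T)\,|\,X_s=X]$ and $\delta G=G_s(X^{e,\xi})-G_s(X)$. Since $G_s(X_s)$ is a martingale,
$$\operatorname{Var}F=\operatorname{Var}G_0+NT\,[|\delta G|^2].\tag{B3}$$
By (B1), the lemma applies to $u_i=\partial_iG_s$, with $M_T=\partial_{J_T}F$. The configuration $X^{e,\xi}$ is generic for almost every $\xi$, so
$$\delta G=h\int_0^\xi w\,d\xi'.\tag{B4}$$
Wirtinger's inequality gives $\int_0^1|\delta G|^2d\xi\le(4h^2/\pi^2)\int_0^1|w|^2d\xi$, and $4h^2/\pi^2\le K\kappa/2$. Hence
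$$NT\,[|\delta G|^2]\le KN\,E|\partial_{J_T}F|^2=K\,E|\nabla F|^2.$$
As $T\to\infty$, $\operatorname{Var}G_0\to0$ by Appendix A. This proves (2).

Taking $F=\sum_je^{ikX_j}$ gives the upper bound in (3), and taking $F=y_j$ gives $Ey_j^2\le K$. Next let $j(x)=\max\{j:X_j\le x\}$. Since $P(j(x)\ge l)=P(y_l\le x-l/\rho)$, this variable has the law of $\lfloor\rho(x-y_1)\rfloor$. So $j(x)-\rho x+\frac12$ has $L^2$ norm at most $\rho\sqrt K+\frac12$. Applying this at both ends of $I$ proves (iii).

### Appendix C: Derivation of the lower bound

Throughout, $T\ge1$.

*Step 1: moments.* Applying (2) to $y_j^2$ gives $Ey_j^4\le5K^2$. Therefore $P(X_{j+l}-X_j<1)\lesssim l^{-4}$. The number of overlapping partners of a particle thus has bounded second moment, and in particular $[1]\lesssim1$.

We next show that
$$E(Y_s-Y_0)^4\lesssim T^2\qquad(s\le T),\tag{C1}$$
using a forward–backward martingale decomposition [17]. At a kick involving the tracer, let $\omega_-$ and $\omega_+$ be its side of the pair before and after, with $+1$ for the right and $-1$ for the left. Its displacement is $\frac r2(\omega_+-\omega_-)+\xi h\,\omega_+$. With $\lambda_\pm=\omega_\pm-(1-2p)\omega_\mp$, this equals
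$$\frac{r(\lambda_+-\lambda_-)}{4(1-p)}+\frac{h\,\{\lambda_++(1-2p)\lambda_-\}}{4a(1-p)}.$$
The coefficients are bounded, since $p\le a_+<1$ and $a\ge a_-$.

Given the particle history, the tracer is a Markov chain with symmetric matrices and uniform marginals. So the $\lambda_+$ are martingale differences forward in time, and the $\lambda_-$ are martingale differences backward in time. Burkholder's inequality bounds the fourth moment of a martingale by a constant times the second moment of its quadratic variation. Thus $E(Y_s-Y_0)^4\lesssim E\mathcal N^2$, where $\mathcal N$ counts the kicks involving the tracer up to time $T$. The rate of these kicks is the number of partners of the carrier, so $E\mathcal N^2\lesssim T^2$. This proves (C1).

*Step 2: an exact identity.* Define
$$\zeta_i(X,t)=E[Y_t-Y_0\,|\,X,\,J_0=i],\qquad z=r+2\xi h+(\zeta_j-\zeta_i)(X^{e,\xi},T-s).$$
Assign to each kick the value $v=\xi h(r+\xi h)$. Let $\chi_t(X)$ be the expected sum of these values during a time $t$.

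We have $\partial_rv=\frac12\{(1-2p)(r+2\xi h)-r\}$. This is the mean displacement of a tracer on the right member of the pair, and its negative is that on the left member. The chain rule, as in (B1), gives $\partial_i\chi_t=\zeta_i$. Consequently
$$\chi_{T-s}(X^{e,\xi})-\chi_{T-s}(X)+v=h\int_0^\xi z\,d\xi'.$$
By stationarity, the difference of the $\chi$ terms has zero bracket. Hence
$$[(1-\xi)hz]=[v]=:\tau.\tag{C2}$$
Moreover $v\ge\xi^2a_-^2(1-r)$, and the overlaps of consecutive particles sum to at least $N-L$. So
$$\tau\ge\tfrac13a_-^2(1-1/\rho)>0.$$

*Step 3: comparison with small $k$.* Take $F=\sum_je^{ikX_j}$, and now let $w$ be built from $u_i=E[e^{ikY_T}\,|\,X_s,\,J_s=i]$. By (B1) and (B4), $\delta G=ikh\int_0^\xi w\,d\xi'$. Let $x$ be the midpoint of the pair, unwrapped next to $Y_s$, and put
$$R=[e^{-ikx}\delta G],\qquad\varepsilon=e^{-ikx}w-ikz.$$
Then $R=ik[(1-\xi)he^{-ikx}w]$. Using (C2) and $h\le1$, and then (B3) with Cauchy–Schwarz,
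$$|R+k^2\tau|\le|k|\,[|\varepsilon|],\qquad S(k)\ge T|R|^2/[1].\tag{C3}$$

It remains to bound $\varepsilon$. Write $Z=Y_T-Y_0$. Apply the lemma to the conditional expectations of $e^{ikY_T}$ and of $Y_T$. For the latter $u_i=X_i+\zeta_i$, and the jumps do not depend on how the pair is unwrapped. The variances of the total increments are at most $k^2EZ^2$ and $EZ^2$. By (C1),
$$[|w|^2]\lesssim k^2,\qquad[z^2]\lesssim1.\tag{C4}$$

Now consider the martingale of conditional expectations of $e^{ikZ}-1-ikZ$. At a kick involving the tracer, its two possible new values have probabilities $p$ and $1-p$. They differ by $\varepsilon_0=e^{-ikY_0}w-ikz$. Therefore
$$2T\,[p(1-p)|\varepsilon_0|^2]\le\tfrac14k^4EZ^4\lesssim k^4T^2.\tag{C5}$$
Step 1 and Cauchy–Schwarz give $[|x-Y_0|^2]\lesssim T$. With (C4), this yields
$$[|\varepsilon-\varepsilon_0|]\le|k|\,[|x-Y_0|\,|w|]\lesssim k^2\sqrt T.\tag{C6}$$

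Let $\delta=|k|\sqrt T\le1$. By (C4), the region $\xi<\delta$ contributes $\lesssim|k|\sqrt\delta$ to $[|\varepsilon|]$. On $\xi\ge\delta$ we have $p(1-p)\gtrsim\delta$, so (C5) and (C6) give the same bound there.

Fix $\delta$ so small that $[|\varepsilon|]\le|k|\tau/2$. For $|k|\le k_0:=\delta$, take $T=\delta^2/k^2\ge1$. Then (C3) gives
$$S(k)\ge\frac{\delta^2\tau^2}{4\,[1]}\,k^2,$$
which completes the proof of Theorem 1. ∎

### Appendix D: Bounds for the Langevin equation

The symbols in Appendices D and E are independent of those in A–C. Write $Q=-\Delta$ and $\eta\,dt=dW$. By Jensen's inequality, the hypotheses of (a) survive mollification of $f$ and $\sigma$. Solutions converge in mean square as the mollification is removed, so we may assume smooth coefficients.

For smooth $F$, let $G(t,n)=E[F(n_T)\,|\,n_t=n]$. Let $\psi$ and $H$ be its gradient and Hessian along the trajectory. Differentiating the backward equation and applying Itô's formula gives
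$$d\psi_x=\{f'(n_x)Y_x-\sigma'(n_x)y_x\}\,dt+\sum_{\nu,z}Z^{\nu,z}_x\,dW^\nu_z,\tag{D1}$$
where
$$Y=Q\psi,\qquad Z^{\nu,z}=\sigma(n_z)HB_\nu\delta_z,\qquad y_x=\sum_\nu\langle B_\nu\delta_x,Z^{\nu,x}\rangle.$$
Put $\Theta_x=\sum_\nu\langle Z^{\nu,x},QZ^{\nu,x}\rangle$. Since
$$\sum_\nu\langle B_\nu\delta_x,Q^{-1}B_\nu\delta_x\rangle=\frac1V\sum_{k\ne0}\frac{b^2}q\le2d,$$
Cauchy–Schwarz gives $|y_x|^2\le2d\,\Theta_x$. Hence
$$\frac d{dt}E\langle\psi,Q\psi\rangle=E\sum_x\{2f'|Y_x|^2-2\sigma'\operatorname{Re}(\bar Y_xy_x)+\Theta_x\}\ge E\sum_x\mu(n_x)|Y_x|^2.\tag{D2}$$
On the other hand,
$$\operatorname{Var}F=\operatorname{Var}G(0,n_0)+\int_0^TE\sum_{\nu,x}\sigma(n_x)^2|(B_\nu^{\mathsf T}\psi)_x|^2\,dt.\tag{D3}$$
The integrand is at most $K'E\sum_x\mu|Y_x|^2$. This holds site by site under the first hypothesis of (a), and by Parseval's identity under the second. For a deterministic start we obtain
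$$\operatorname{Var}F\le K'\,E\langle\nabla F,Q\nabla F\rangle.\tag{D4}$$
Part (a) follows by taking for $F$ a Fourier mode, whose mean vanishes by translation invariance, or the mass in a cube.

In (b) and (c) we have $\inf\mu>0$. The difference $v$ of two solutions with the same noise and total mass satisfies
$$\frac d{dt}E\langle v,Q^{-1}v\rangle\le-(\inf\mu)\,E|v|^2.$$
So the steady state is unique and translation invariant, and it obeys (D4). We now work in this state, with $F=\sum_xe^{ikx}n_x$ and $\|u\|^2=V^{-1}E\sum_x|u_x|^2$.

Because $\inf\mu>0$ and $\sigma'$ is bounded, the summand in the middle of (D2) is $\gtrsim|Y_x|^2+\Theta_x$. Therefore
$$\int_0^T\big(\|Y\|^2+\|y\|^2\big)\,dt\lesssim q,\qquad q=q(k).\tag{D5}$$
The amplitude $A(t)=V^{-1}E\sum_xe^{-ikx}\psi_x$ has $A(T)=1$. By (D1) and (D5), $|A(t)-1|\lesssim\sqrt{qT}$. Choose $T=c_1/q$, with $c_1$ small enough that $|A-1|\le\frac12$ on $[0,T]$.

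Since $V^{-1}E\sum_xe^{-ikx}Y_x=qA$, we get $\|Y\|\ge q/2$. Under the hypotheses of (b), Eq. (D3) then gives $S(k)\gtrsim Tq^2\gtrsim q$. ∎

### Appendix E: Restoration of the exponent 2

We prove (c), keeping $T=c_1/q$. We take $k_0$ small enough that $T\ge2$; this also forces $L$ to be large. Let $\|\cdot\|_T$ be the root mean square of $\|\cdot\|$ over $[0,T]$. By (D5), $\|Y\|_T\lesssim q$. Define $\epsilon$ by $\|Q^{1/2}Y\|_T=\epsilon q$. Equation (D3) and Hölder's inequality in Fourier space give
$$S(k)\gtrsim T\,\|Q^{m-1}Y\|_T^2\gtrsim\epsilon^{4m-4}q.$$
It suffices to bound $\epsilon$ from below.

Put $D_x=f'(n_x)$, $g=Q^2D$ and $\chi=Eg_0^2$. We first show that $\chi\gtrsim1$. Let $\mathcal L$ be the generator. By (a), $En_x^2\lesssim1$, so stationarity gives
$$\sigma^2E|B^{\mathsf T}\nabla g_0|^2=-2E\,g_0\mathcal Lg_0\lesssim\sqrt\chi.$$
The vector $\nabla g_0$ has entries $(Q^2)_{0x}f''(n_x)$ and is supported in a fixed box. For large $L$, convolution by $B$ is injective on vectors supported there. So the left side is $\gtrsim Ef''(n_0)^2$. This is bounded below, because $f''$ is continuous and nonzero and $n_0$ has bounded second moment.

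By (D1), the drift of $QY$ is $Q^2(DY)$. Fix $t_0\le1$. Multiply the increment of $(QY)_x$ over $[t,t+t_0]$ by $e^{-ikx}g_x(t)$, take expectations, and average over $x$ and over $t\in[0,T-t_0]$. The result is $\lesssim\epsilon q$, since $g$ is bounded and $\|QY\|_T\lesssim\epsilon q$. Inside the drift integral, replace $g(t)$ by $g(s)$, using $\|g(s)-g(t)\|\lesssim\sqrt{t_0}$. We obtain
$$|\bar I|\lesssim q\big(\epsilon/t_0+\sqrt{t_0}\big),\qquad I(s)=V^{-1}E\sum_xe^{-ikx}g_x\,\big(Q^2(DY)\big)_x.$$
The bar denotes an average over $s$ with a probability density at most $2/T$.

Summation by parts gives
$$I=V^{-1}E\sum_xe^{-ikx}\gamma_xY_x+O(|k|\,\|Y\|),\qquad\gamma_x=D_x(Q^2g)_x.$$
By translation invariance $E\gamma_x=\chi$, and this mean contributes $\chi qA$ to $I$.

In the remaining term, replace $Y$ by its average over a cube of side $M$. The error is $\lesssim M\|Q^{1/2}Y\|$. Then move the average onto $e^{-ikx}(\gamma_x-\chi)$. Since $\gamma_x$ is a local function with bounded derivatives, (D4) shows that this average has norm $\lesssim M^{-d/2}$. Using $\operatorname{Re}A\ge\frac12$, we arrive at
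$$\chi\lesssim\epsilon/t_0+\sqrt{t_0}+|k|+M\epsilon+M^{-d/2}.$$
Choose $t_0$ and $1/M$ small, and then $k_0$ small enough that also $L>M$. Since $\chi\gtrsim1$, this forces $\epsilon\gtrsim1$ and proves (c). ∎
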